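\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=black]{hyperref}

\newtheorem{THEOREM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fn}{\F[x_1,\ldots,x_n]}
\newcommand{\var}{\mathrm{var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wit}{\mathrm{wit}}
\newcommand{\ab}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\eqdef}{\stackrel{\Delta}{=}}
\newcommand{\Case}[1]{\par\medskip\noindent\textbf{Case #1:}}

\begin{document}

\title{Characterizing Arithmetic Read-Once Formulae over Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial is \emph{read-once} if it has a $\{+,\times\}$-formula in which no variable is repeated.
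Volkovich showed that over a field with at least $1.5n^3$ elements, an $n$-variate multilinear polynomial is read-once
if and only if all of its trivariate restrictions are, and asked what field size is really needed.
We show that the answer is four, for every $n\geq 4$.
Over $\F_3$ the characterization fails because of a single polynomial in four variables.
For the probabilistic version, with error $\varepsilon$, we reduce the field size from $1.5n^4/\varepsilon$ to $2n/\varepsilon$,
and we find the exact threshold when $\varepsilon\leq 1/13$.
This yields a property tester over fields of linear size.
We also disprove the conjectured extension of the characterization to read-$k$ formulae, for every $k\geq2$.
\end{abstract}

\section{Introduction}

An arithmetic \emph{read-once formula} is a formula over $\{+,\times\}$ whose leaves carry field elements and pairwise distinct variables.
The polynomial it computes is called a \emph{read-once polynomial} (ROP), and every other polynomial is called \emph{read-many}.
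The model is a basic test case for learning and identity testing \cite{HH91,BHH95,SV14,MV18}.
All ROPs are multilinear, and the converse holds in two variables. It fails in three, as $x_1x_2+x_1x_3+x_2x_3$ shows.

Volkovich \cite{Vol16} proved that over a large field, three variables always suffice to expose a read-many polynomial.
Following his terminology, for $P\in\Fn$ and $\ab\in\F^n$ we call $P$ \emph{$\ab$-three-locally read-once} if,
for every set $I$ of three indices, substituting $x_i=a_i$ for all $i\notin I$ turns $P$ into a ROP.
His main theorem says that when $|\F|\geq 1.5n^3$, a multilinear $P$ is a ROP iff it is $\ab$-three-locally read-once for all $\ab\in\F^n$.
He also gave a counterexample over $\F_2$, and posed the problem of finding the correct bound on the field size.
Our first theorem solves this problem.

\begin{THEOREM}\label{THM:1}
Let $P\in\Fn$ be a multilinear polynomial.
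\begin{enumerate}
\item Suppose $|\F|\geq4$. Then $P$ is a ROP iff it is $\ab$-three-locally read-once for all $\ab\in\F^n$.
It is even enough to consider $\ab\in S^n$, where $S\subseteq\F$ is any set of four elements.
\item Suppose $\F=\F_3$. The polynomial
\[
E_*\eqdef x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+x_2x_3x_4+(x_1-x_2)(x_3-x_4)
\]
is read-many, although all of its trivariate restrictions are ROPs. There is no other obstruction:
$P$ is a ROP iff all of its trivariate restrictions are ROPs and none of its four-variate restrictions is equivalent to $E_*$.
\end{enumerate}
\end{THEOREM}

Here ``equivalent'' means equal up to renaming the variables and applying invertible affine maps to the individual variables and to the output.
Thus, the number of variables that a local characterization must leave free is three when $|\F|\geq4$ and four over $\F_3$.
Over $\F_2$ it is $n$, by the example in \cite{Vol16}.

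Algorithms need a version in which a random assignment suffices. Such a version was proved in \cite{Vol16} for $|\F|>1.5n^4/\varepsilon$,
together with a lower bound of $\Omega(\min(n,\sqrt{n/\varepsilon}))$ on the field size. We close this gap as well.

\begin{THEOREM}\label{THM:2}
Let $n\geq4$, let $0<\varepsilon<1$, and let $\F$ be a finite field with $q\geq4$ elements. Consider the statement
\begin{quote}
$(\star)$ A multilinear $P\in\Fn$ is a ROP iff it is $\ab$-three-locally read-once for at least an $\varepsilon$ fraction of the points $\ab\in\F^n$.
\end{quote}
\begin{enumerate}
\item If $(1-2/q)^{n-3}>1-\varepsilon$, and in particular if $q\geq 2n/\varepsilon$, then $(\star)$ is true.
\item If $(1-1/q)^{n-3}\leq1-\varepsilon$, then $(\star)$ is false.
\item If $\varepsilon\leq1/13$, then $(\star)$ is true if and only if $(1-1/q)^{n-3}>1-\varepsilon$.
\end{enumerate}
\end{THEOREM}

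Both applications in \cite{Vol16} now extend to much smaller fields.
The first is property testing, for which the earlier requirement was $|\F|=\Omega(n^5/\delta)$.

\begin{THEOREM}\label{THM:3}
Let $n\geq3$, let $0<\delta<1$, and let $\F$ be a finite field with $|\F|\geq123n$.
There is a non-adaptive tester for functions $f:\F^n\to\F$, using $\poly(n,1/\delta)$ queries and field operations,
that always accepts a ROP and rejects with probability at least $3/4$ when $f$ is $\delta$-far from every ROP.
\end{THEOREM}

The second is the \emph{read-once testing} problem of \cite{SV14}, for which the one-sided algorithm of \cite{Vol16} required $|\F|=\Omega(n^4+d)$.

\begin{THEOREM}\label{THM:4}
Let $n\geq3$, $d\geq1$ and $|\F|\geq\max\{8n,4d\}$.
There is a non-adaptive algorithm, using $\poly(n,d)$ field operations and queries to a polynomial $P\in\Fn$ of degree at most $d$,
that always accepts if $P$ is a ROP and otherwise rejects with probability at least $3/4$.
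\end{THEOREM}

Finally, it was conjectured in \cite{Vol16} that multilinear read-$k$ formulae have a local characterization too,
with a locality that depends only on $k$. Theorem~\ref{thm:readk} refutes this for every $k\geq2$ and every field.

\subsection{Techniques}

The proof in \cite{Vol16} chooses one assignment that avoids the zeros of about $n^3$ polynomials simultaneously, and this is where the large field is used.
We work instead with rational functions, and postpone choosing any values.
Color the pair $\{i,j\}$ by $w_{ij}=P_{ij}/(P_iP_j)$, where subscripts denote partial derivatives.
We show that, over any field, $P$ is a ROP iff no triangle gets three different colors.
Preserving one such triangle amounts to avoiding the zeros of one polynomial of individual degree at most six. This already handles $|\F|\geq7$.

To get the exact bounds we allow the triangle to change as variables are fixed.
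Say that a value $a$ \emph{collapses} $x_i$ if $P|_{x_i=a}$ is a ROP.
Our main technical result (Theorem~\ref{thm:main}) is that a read-many multilinear polynomial in $n\geq4$ variables
has a variable with at most \emph{two} collapsing values, with just two exceptions up to equivalence.
One exception is $E_*$, and the other is built from cube roots of unity. Both have four variables, with three collapsing values each.
We first prove this for $n=4$ over an arbitrary field. The general case follows by moving the other $n-4$ variables into the field of coefficients.

\subsection{Related Work}

The closest work is \cite{Vol16}, and we know of no later improvement of its bounds.
Over large fields our triangle criterion (Theorem~\ref{thm:rainbow}) is essentially a reformulation of the main theorem of \cite{Vol16}.
We prove it from scratch by a different argument.
Trivariate restrictions were used earlier for reconstruction \cite{BHH95,SV14},
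and deterministic polynomial-time reconstruction was later obtained by Minahan and Volkovich \cite{MV18}.
Mahajan and Tawari \cite{MT16} extended the trivariate analysis of \cite{Vol16} to obtain necessary conditions
for a four-variate polynomial to be a sum of two ROPs.
Over $\F_2$, ROPs are the read-once Boolean functions in the basis $\{\wedge,\vee,\oplus,\neg\}$, which were characterized by Peryazev \cite{Per95}.

Two classical ideas enter Section~\ref{sec:color}.
Edge colorings without three-colored triangles were described by Gallai \cite{Gal67},
and the step in our proof concerning monochromatic components is a standard part of that theory.
Gurvich \cite{Gur77,Gur07} related such colorings to trees, positional games and Boolean read-once functions.
Also, the equality $w_{ik}=w_{jk}$ says that $P_i/P_j$ does not depend on $x_k$, which is Leontief's condition for functional separability \cite{Leo47}.

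\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:color} develops the coloring.
Section~\ref{sec:main} classifies the exceptional polynomials and derives Theorems~\ref{THM:1} and~\ref{THM:2}.
Theorems~\ref{THM:3} and~\ref{THM:4} are proved in Section~\ref{sec:apps}.
Section~\ref{sec:lower} contains the matching examples, the result on read-$k$ formulae, and some open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$. Unless stated otherwise, $\F$ is an arbitrary field.
An \emph{$\ell$-variate restriction} of $P\in\Fn$ is obtained by substituting elements of $\F$ for all but $\ell$ of the variables.
For finite $\F$, two functions on $\F^n$ are \emph{$\delta$-far} if they disagree on more than a $\delta$ fraction of the points.

\begin{definition}[Equivalence]
Polynomials $P,Q\in\Fn$ are \emph{equivalent} over $\F$ if
\[
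P=\lambda\cdot Q(\alpha_1x_{\pi(1)}+\beta_1,\ldots,\alpha_nx_{\pi(n)}+\beta_n)+\mu
\]
for a permutation $\pi$ and elements $\lambda,\alpha_i\in\F\setminus\{0\}$ and $\mu,\beta_i\in\F$.
\end{definition}

\subsection{Partial Derivatives}

Let $\partial_i$ be the formal derivative with respect to $x_i$ on the field $\F(x_1,\ldots,x_n)$.
We abbreviate $P_i=\partial_iP$, $P_{ij}=\partial_i\partial_jP$, and so on.
If $P$ is multilinear then $P_i$ does not involve $x_i$, and we let $\var(P)=\{i : P_i\not\equiv0\}$.

\begin{lemma}\label{lem:wronskian}
Let $A,B$ be multilinear, with $B\not\equiv0$. If $A_kB=AB_k$ for all $k$, then $A/B\in\F$.
\end{lemma}

\begin{proof}
Write $A=A_kx_k+A'$ and $B=B_kx_k+B'$. The hypothesis reads $A_kB'=A'B_k$.
So $(A_k,A')$ is a multiple of $(B_k,B')$ by a rational function of the variables other than $x_k$, and that function is $A/B$.
As $k$ is arbitrary, $A/B$ in lowest terms involves no variable.
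\end{proof}

\subsection{Some Facts about Polynomials and ROPs}

\begin{lemma}[\cite{Zip79,Sch80}]\label{lem:sz}
A non-zero polynomial of degree at most $d$ in $m$ variables vanishes on at most a $d/|S|$ fraction of $S^m$,
for any finite non-empty subset $S$ of its field of coefficients.
\end{lemma}

The following standard properties are immediate from the definition (see \cite{SV14,Vol16}). We often use them without comment.

\begin{fact}\label{fact:rop}
\begin{enumerate}
\item A ROP that depends on at least two variables has the form $A+B$ or $AB+c$,
where $A,B$ are non-constant ROPs on disjoint sets of variables and $c\in\F$.
\item Every multilinear polynomial in at most two variables is a ROP.
\item ROPs are closed under restriction, under equivalence, and under replacing a variable with a ROP in fresh variables.
\item A ROP remains a ROP over any extension field. It also remains a ROP when some of its variables are moved into the field of coefficients.
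\end{enumerate}
\end{fact}

\section{The Coloring $w_{ij}$}\label{sec:color}

This section introduces our basic tool. Throughout, $P\in\Fn$ is multilinear.

\begin{definition}
For distinct $i,j\in\var(P)$, the \emph{color} of the edge $\{i,j\}$ is
\[
w_{ij}\eqdef\frac{P_{ij}}{P_iP_j}\in\F(x_1,\ldots,x_n).
\]
A triple $\{i,j,k\}\subseteq\var(P)$ is \emph{rainbow} if $w_{ij},w_{ik},w_{jk}$ are pairwise distinct. For distinct $i,j,k\in[n]$ let
\[
W_{ijk}(P)\eqdef(P_{ij}P_k-P_{ik}P_j)(P_{ik}P_j-P_{jk}P_i)(P_{jk}P_i-P_{ij}P_k).
\]
\end{definition}

If one of $i,j,k$ is outside $\var(P)$ then $W_{ijk}(P)\equiv0$.
Otherwise $W_{ijk}(P)$ is $(P_iP_jP_k)^3$ times the product of the three differences of colors.
Hence $\{i,j,k\}$ is rainbow iff $W_{ijk}(P)\not\equiv0$.
Note that $W_{ijk}(P)$ has individual degree at most $6$, and that $W_{ijk}$ commutes with fixing a variable other than $x_i,x_j,x_k$.

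The colors obey simple differential identities.

\begin{lemma}\label{lem:rules}
For $k\in\var(P)$ let $\nabla_k\eqdef P_k^{-1}\partial_k$. For distinct $i,j,k\in\var(P)$:
\begin{enumerate}
\item $\nabla_iw_{ij}=-w_{ij}^2$.
\item The expression $\nabla_kw_{ij}-w_{ik}w_{jk}$ is symmetric in $i,j,k$.
\item If $w_{ik}=w_{jk}=\alpha$, then $\nabla_kw_{ij}=-\alpha w_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $P_{ij}$ nor $P_i$ involves $x_i$, so $\partial_iw_{ij}=-P_{ij}^2/(P_iP_j^2)$. This is Property 1.
Property 2 follows from the quotient rule, which gives
\[
\nabla_kw_{ij}=\frac{P_{ijk}}{P_iP_jP_k}-w_{ij}w_{ik}-w_{ij}w_{jk}.
\]
For Property 3, we have $\nabla_jw_{ik}=\nabla_jw_{jk}=-\alpha^2$.
Property 2 then gives $\nabla_kw_{ij}-\alpha^2=\nabla_jw_{ik}-w_{ij}w_{jk}=-\alpha^2-\alpha w_{ij}$.
\end{proof}

\begin{theorem}\label{thm:rainbow}
Over any field, a multilinear polynomial is a ROP iff it has no rainbow triple.
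\end{theorem}

\begin{proof}
We prove both directions by induction on $|\var(P)|$. The claim is clear for $|\var(P)|\leq2$.

Let $P$ be a ROP, and write it as $A+B$ or $AB+c$ as in Fact~\ref{fact:rop}.
All edges between $\var(A)$ and $\var(B)$ have the same color, namely $0$ or $1/(AB)$, respectively.
So a triple meeting both sets is not rainbow.
Inside $\var(A)$ the colors are those of $A$, multiplied by $1$ or by $1/B$, respectively, and likewise inside $\var(B)$.
By induction there is no rainbow triple inside either set.

Now suppose that $P$ has no rainbow triple.
Call $M\subseteq\var(P)$ a \emph{module} if $|M|\geq2$ and, for each $k\in\var(P)\setminus M$, all edges from $k$ to $M$ have the same color.
The set $\var(P)$ is a module. Let $M$ be a smallest module. We claim that $|M|=2$.

Let $\gamma$ be a color occurring inside $M$, and let $U$ be a component, with at least two vertices, of the graph formed by the $\gamma$-edges inside $M$.
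If $k\in M\setminus U$ and $\{i,j\}$ is a $\gamma$-edge in $U$, then $w_{ik},w_{jk}\neq\gamma$, and hence $w_{ik}=w_{jk}$.
Since $U$ is connected, it is a module, and so $U=M$. Thus every color occurring inside $M$ forms a connected spanning graph on $M$.

Suppose that at least two colors occur inside $M$, and let $\beta$ be a non-zero one.
The edges whose color is not $\beta$ form a graph on $M$ that is connected but not complete.
So there are $i,j,k\in M$ with $w_{ij}=\beta$ and $w_{ik},w_{jk}\neq\beta$.
As this triple is not rainbow, $w_{ik}=w_{jk}=\alpha$ for some $\alpha\neq\beta$.
Property 3 gives $\nabla_k\beta=-\alpha\beta$. But $k$ lies on some $\beta$-edge, so Property 1 gives $\nabla_k\beta=-\beta^2$, a contradiction.
Therefore only one color occurs inside $M$. Every pair in $M$ is then a module, which proves the claim.

Say $M=\{1,2\}$, and write $P=Ax_1x_2+Bx_1+Cx_2+R$, where $A,B,C,R\in\F[x_3,\ldots,x_n]$.
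For every $k\geq3$ we have $P_{1k}P_2=P_{2k}P_1$, that is,
\[
(A_kx_2+B_k)(Ax_1+C)=(A_kx_1+C_k)(Ax_2+B).
\]
Comparing coefficients gives $B_kA=A_kB$, $A_kC=C_kA$ and $B_kC=C_kB$.
By Lemma~\ref{lem:wronskian}, $A,B,C$ are scalar multiples of one polynomial $H$.
Hence $P=H\cdot g(x_1,x_2)+R$ with $g$ multilinear.
Since $g$ depends on $x_1$, there is $b\in\{0,1\}$ for which $g(x_1,b)$ is non-constant.
The restriction $P|_{x_2=b}=H\cdot g(x_1,b)+R$ has no rainbow triple, since the polynomials $W_{ijk}$ remain zero.
By induction it is a ROP. Hence so is $Hy+R$, for a new variable $y$. Substituting the ROP $g$ for $y$ shows that $P$ is a ROP.
\end{proof}

We next spell out the criterion for three variables.
Let $T$ be a multilinear polynomial in $x_1,x_2,x_3$, and let $p_i,p_{ij},p_{123}$ be its coefficients of $x_i$, $x_ix_j$ and $x_1x_2x_3$.
For $\{i,j,k\}=[3]$ put
\[
D_i(T)\eqdef p_{123}\,p_i-p_{ij}\,p_{ik}=T_{ijk}T_i-T_{ij}T_{ik}.
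\]
(This is the commutator of $T_i$, in the sense of \cite{SV14}.)
The second expression shows that $D_i$ is unchanged when variables are shifted by constants.
Scaling $T$ or its variables multiplies $D_i$ by a non-zero constant.

\begin{lemma}\label{lem:three}
With this notation:
\begin{enumerate}
\item If $p_{123}\neq0$, then $T$ is a ROP iff at least two of $D_1,D_2,D_3$ are zero.
\item If $p_{123}=0$ and $T$ is a ROP, then $p_{12}p_{13}p_{23}=0$. So again at least two of $D_1,D_2,D_3$ are zero.
\item If $p_{123}=p_{jk}=0$, then $T$ is a ROP iff $p_{ij}p_{ik}(p_{ij}p_k-p_{ik}p_j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rainbow}, $T$ is a ROP iff one of the three factors of $W_{123}(T)$ is identically zero.
In Part 1, after scaling and shifting, $T$ is $x_1x_2x_3+D_1x_1+D_2x_2+D_3x_3$ plus a constant.
Then $T_{ij}T_k-T_{ik}T_j=D_kx_k-D_jx_j$, and the claim follows. If $p_{123}=0$, then
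\[
T_{ij}T_k-T_{ik}T_j=p_{jk}(p_{ij}x_j-p_{ik}x_k)+p_{ij}p_k-p_{ik}p_j,
\]
which gives Part 2. If also $p_{jk}=0$, then
\[
W_{ijk}(T)=-p_{ij}p_{ik}(p_{ij}p_k-p_{ik}p_j)(p_{ij}x_i+p_j)(p_{ik}x_i+p_k),
\]
which gives Part 3.
\end{proof}

\begin{definition}[Collapsing Values]
For $i\in[n]$ let $Z_i(P)\eqdef\{a\in\F : P|_{x_i=a}\text{ is a ROP}\}$.
\end{definition}

The last lemma of this section is needed only for the exact threshold in Theorem~\ref{THM:2}.

\begin{lemma}\label{lem:outside}
If $P$ is read-many and $i$ belongs to no rainbow triple, then $|Z_i(P)|\leq1$.
\end{lemma}

\begin{proof}
Say $\{1,2,3\}$ is rainbow and $i=4$. We may assume $4\in\var(P)$, since otherwise $Z_4(P)$ is empty.
Put $\alpha=w_{23}$, $\beta=w_{13}$ and $\gamma=w_{12}$. By Property 2 of Lemma~\ref{lem:rules},
\begin{equation}\label{eq:sym}
\nabla_1\alpha-\beta\gamma=\nabla_2\beta-\alpha\gamma=\nabla_3\gamma-\alpha\beta.
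\end{equation}
We claim that $w_{14}=w_{24}=w_{34}$.
For $j,k\in[3]$ with $w_{j4}\neq w_{k4}$, the hypothesis gives $w_{jk}\in\{w_{j4},w_{k4}\}$.
As $\alpha,\beta,\gamma$ are distinct, up to renaming $1,2,3$ there are only two ways for the claim to fail.

\Case{1} $w_{14},w_{24},w_{34}$ are distinct, with $w_{14}=\gamma$, $w_{24}=\alpha$ and $w_{34}=\beta$.
Property 3 gives $\nabla_1\alpha=\nabla_1w_{24}=-\gamma\alpha$, and similarly $\nabla_2\beta=-\alpha\beta$ and $\nabla_3\gamma=-\beta\gamma$.
Then \eqref{eq:sym} yields $\alpha\beta=\beta\gamma=\gamma\alpha$. This forces $\alpha=\beta=0$, a contradiction.

\Case{2} $w_{14}=w_{24}=\beta$ and $w_{34}=\alpha$.
Property 3 gives $\nabla_1\alpha=\nabla_1w_{34}=-\beta\alpha$, and Property 1 gives $\nabla_2\beta=\nabla_2w_{24}=-\beta^2$.
Then \eqref{eq:sym} yields $(\beta-\alpha)(\beta-\gamma)=0$, a contradiction.

\medskip
By the claim, $\theta\eqdef P_{j4}/P_j$ is the same for $j=1,2,3$, and therefore involves none of $x_1,x_2,x_3$.
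If $\theta=0$, then $W_{123}(P)$ does not involve $x_4$, and $Z_4(P)$ is empty.
Otherwise $1/\theta=P_1/P_{14}=x_4-\rho$ for some $\rho\in\F(x_5,\ldots,x_n)$.
So $P_j=(x_4-\rho)P_{j4}$ and $P_{jk}=(x_4-\rho)P_{jk4}$ for distinct $j,k\in[3]$. It follows that
\[
W_{123}(P)=(x_4-\rho)^6\cdot W_{123}(P_4).
\]
The last factor is non-zero and does not involve $x_4$. Hence $\{1,2,3\}$ is still rainbow in $P|_{x_4=a}$ unless $a=\rho$.
\end{proof}

\section{Main}\label{sec:main}

We now determine the read-many polynomials in which every variable has three collapsing values,
and use the answer to prove Theorems~\ref{THM:1} and~\ref{THM:2}.

\begin{definition}[Exceptional Polynomials]
For a primitive cube root of unity $\omega$, let
\[
E_\omega\eqdef x_1x_2x_3x_4-(x_1x_2+x_3x_4)-\omega(x_1x_3+x_2x_4)-\omega^2(x_1x_4+x_2x_3)-\sum_{i=1}^4x_i.
\]
A polynomial in $\F[x_1,\ldots,x_4]$ is \emph{exceptional} if it is equivalent to $E_\omega$ for such an $\omega\in\F$,
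or if $\F$ has characteristic $3$ and it is equivalent to $E_*$.
\end{definition}

In the next two lemmas $P$ has four variables, and $(i,j,k,m)$ is an arbitrary ordering of $[4]$.
We write $l_i$ and $q_{ij}=q_{ji}$ for the coefficients of $x_i$ and $x_ix_j$ in $P$, and $c_m$ for the coefficient of $x_ix_jx_k$. Let
\[
D_i^m(t)\eqdef D_i(P|_{x_m=t}),
\]
a polynomial of degree at most two in $t$. We will meet two situations.
If $x_1x_2x_3x_4$ has coefficient $1$ and $P$ has no cubic terms, then $P|_{x_m=t}$ has $p_{ijk}=t$, $p_{ij}=q_{ij}$ and $p_i=l_i+q_{im}t$. So
\begin{equation}\label{eq:D4}
D_i^m(t)=q_{im}t^2+l_it-q_{ij}q_{ik}.
\end{equation}
If $\deg P\leq3$, then $P|_{x_m=t}$ has $p_{ijk}=c_m$, $p_{ij}=q_{ij}+c_kt$ and $p_i=l_i+q_{im}t$. So
\begin{equation}\label{eq:D3}
D_i^m(t)=c_m(l_i+q_{im}t)-(q_{ij}+c_kt)(q_{ik}+c_jt).
\end{equation}

\begin{lemma}\label{lem:exc}
Exceptional polynomials are read-many. For every $m\in[4]$ we have $Z_m(E_\omega)=\{1,\omega,\omega^2\}$ over any field containing $\omega$,
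and $Z_m(E_*)=\F_3$ over any field of characteristic $3$.
\end{lemma}

\begin{proof}
Fix $m$. For $E_\omega$, the value $\zeta=-q_{im}$ runs over the three cube roots of unity as $i$ varies, and $q_{ij}q_{ik}=\zeta^2$. By \eqref{eq:D4},
\[
D_i^m(t)=-(\zeta t^2+t+\zeta^2)=-\zeta\cdot\frac{t^3-1}{t-\zeta^2}.
\]
For $E_*$ we have $\{q_{ij},q_{ik},q_{im}\}=\F_3$, and $q_{im}$ runs over $\F_3$ as $i$ varies. By \eqref{eq:D3},
\[
D_i^m(t)=-(t-q_{ij})(t-q_{ik})=-\frac{t^3-t}{t-q_{im}}.
\]
In both cases, each of the three listed values is a root of two of the polynomials $D_i^m$ and gives $p_{ijk}\neq0$,
while no other value is a root of any of them. Lemma~\ref{lem:three} now determines $Z_m$.
Over a large enough extension field some restriction is therefore read-many, so the polynomial itself is read-many.
\end{proof}

The converse in four variables is the core of the argument.

\begin{lemma}\label{lem:four}
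Let $\F$ be any field, and let $P\in\F[x_1,\ldots,x_4]$ be multilinear and read-many.
If $|Z_m(P)|\geq3$ for every $m\in[4]$, then $P$ is exceptional.
\end{lemma}

\begin{proof}
We may replace $P$ by an equivalent polynomial at any time, and we ignore constant terms. Write $Z_m=Z_m(P)$, and fix $m$.
By Lemma~\ref{lem:three}, every element of $Z_m$ is a root of at least two of the three polynomials $D_i^m$. This has two consequences.
\begin{itemize}
\item[(R1)] Suppose that none of the three is identically zero. Together they have at least six roots, so each has degree exactly two and $|Z_m|=3$.
Moreover, we can write $Z_m=\{r_{im} : i\neq m\}$ so that the roots of $D_i^m$ are $r_{jm}$ and $r_{km}$.
\item[(R2)] Suppose that all three have degree at most one. Then at least two are identically zero.
Indeed, the product of any two of them has degree at most two and vanishes on $Z_m$.
\end{itemize}
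An affine change of $x_m$ moves the values $r_{im}$ accordingly, and does not affect the labelled values of the other variables.

\Case{1} $\deg P=4$. Dividing by the leading coefficient and shifting the variables, we remove the cubic terms, so that \eqref{eq:D4} applies.

\Case{1a} All $q_{ij}$ are non-zero. Then (R1) applies to every $m$, and
\begin{equation}\label{eq:vieta4}
r_{jm}+r_{km}=-\frac{l_i}{q_{im}},\qquad r_{jm}r_{km}=-\frac{q_{ij}q_{ik}}{q_{im}}\neq0.
\end{equation}
Let $M_{im}=q_{im}q_{jk}$, which depends only on the perfect matching of $[4]$ containing $\{i,m\}$.
Put $A=M_{12}$, $B=M_{13}$ and $C=M_{14}$.
Dividing the formula for $r_{im}r_{jm}$ by the one for $r_{im}r_{km}$ gives $r_{jm}/r_{km}=M_{jm}/M_{km}$.
In particular $A,B,C$ are distinct. By \eqref{eq:vieta4},
\[
\frac{M_{jm}}{M_{km}}+\frac{M_{km}}{M_{jm}}+2=\frac{(r_{jm}+r_{km})^2}{r_{jm}r_{km}}=-\frac{l_i^2}{q_{ij}q_{ik}q_{im}}.
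\]
The right side is symmetric in $j,k,m$. Hence $\frac AB+\frac BA=\frac AC+\frac CA=\frac BC+\frac CB$.
The first equality says $(C-B)(A^2-BC)=0$, so $A^3=ABC$. By symmetry $A^3=B^3=C^3$.
Thus $1,B/A,C/A$ are three distinct cube roots of unity.

Scale the variables so that $r_{21}=r_{12}=r_{43}=r_{34}=1$, and scale $P$ to restore its leading coefficient.
All of the above applies to the new polynomial, and now $r_{im}=M_{im}/A$.
So $r_{im}$ depends only on the matching, and its three values have sum $0$ and product $1$.
The first equation in \eqref{eq:vieta4} becomes $l_i=q_{im}r_{im}$, whose right side is symmetric in $i,m$.
Hence all $l_i$ have a common value $l$, and $q_{im}=l/r_{im}$.
The second equation becomes $1/r_{im}=-l\,r_{im}^2$, so $l=-1$. Therefore $P=E_\omega$ with $\omega=A/B$.

\Case{1b} Some $q_{ij}$ is zero. Call an index \emph{deficient} if it occurs in a pair with $q_{ij}=0$.
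If $m$ is deficient, then one of the $D_i^m$ has degree less than two, so by (R1) some $D_i^m$ is identically zero.
For that $i$ we have $l_i=q_{im}=0$, and at most one of $q_{ij},q_{ik},q_{im}$ is non-zero.
Now $i$ is deficient as well, so we can repeat the argument with $i$ in place of $m$.
Naming the two indices found in this way $1$ and $2$, we get
\[
l_1=l_2=q_{12}=q_{13}q_{14}=q_{23}q_{24}=0.
\]
One of $D_1^4=q_{14}t^2$ and $D_2^4=q_{24}t^2$ must have a non-zero root, so $q_{14}q_{24}=0$. Likewise $q_{13}q_{23}=0$.
Swapping $3$ and $4$ if necessary, we have $q_{14}=q_{23}=0$, and
\[
P=x_1x_2x_3x_4+q_{13}x_1x_3+q_{24}x_2x_4+q_{34}x_3x_4+l_3x_3+l_4x_4.
\]
If $q_{13}\neq0$, then $D_1^3=q_{13}t^2$ has no non-zero root.
So $D_4^3=t(q_{34}t+l_4)$ has at least two, and $q_{34}=l_4=0$. Symmetrically, $q_{24}\neq0$ implies $q_{34}=l_3=0$.
There are three possibilities.
\begin{itemize}
\item Both $q_{13}$ and $q_{24}$ are non-zero. Then $P$ is $(x_1x_3+q_{24})(x_2x_4+q_{13})$ up to a constant.
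\item Exactly one is non-zero, say $q_{13}$. Then $P=x_3(x_1(x_2x_4+q_{13})+l_3)$.
\item Both are zero. Then $D_3^1=l_3t$ and $D_4^1=l_4t$, so $l_3l_4=0$. If, say, $l_4=0$, then $P=x_3(x_4(x_1x_2+q_{34})+l_3)$.
\end{itemize}
In each of them $P$ is a ROP, a contradiction.

\Case{2} $\deg P\leq3$, so that \eqref{eq:D3} applies.
Replace $x_m$ by $c_mx_m$ whenever $c_m\neq0$, and divide $P$ by the product of the non-zero $c_m$.
After this every $c_m$ is $0$ or $1$. We distinguish cases by the number of ones.

\Case{2a} $c_1=c_2=c_3=c_4=1$. Then (R1) applies to every $m$, and
\begin{equation}\label{eq:vieta3}
r_{jm}+r_{km}=q_{im}-q_{ij}-q_{ik},\qquad r_{jm}r_{km}=q_{ij}q_{ik}-l_i.
\end{equation}
This time let $M_{im}=q_{im}+q_{jk}$, and again put $A=M_{12}$, $B=M_{13}$ and $C=M_{14}$.
Subtracting the formula for $r_{im}+r_{km}$ from the one for $r_{im}+r_{jm}$ gives $r_{jm}-r_{km}=M_{km}-M_{jm}$.
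So $A,B,C$ are distinct. By \eqref{eq:vieta3},
\[
(M_{km}-M_{jm})^2=q_{ij}^2+q_{ik}^2+q_{im}^2-2(q_{ij}q_{ik}+q_{ij}q_{im}+q_{ik}q_{im})+4l_i.
\]
The right side is symmetric in $j,k,m$. Hence $(A-B)^2=(A-C)^2=(B-C)^2$.
The first equality says $(C-B)(2A-B-C)=0$, so $3A=A+B+C$. By symmetry $3A=3B$.
Thus $\F$ has characteristic $3$, and $A+B+C=0$.

Shift the variables so that $r_{21}=r_{12}=r_{43}=r_{34}=0$.
For the new polynomial $r_{im}=A-M_{im}$ depends only on the matching, and its three values are $0,r,-r$, where $r=A-B\neq0$.
Replacing $P$ by $r^{-3}P(rx_1,\ldots,rx_4)$, we get $r_{12}=0$, $r_{13}=1$ and $r_{14}=-1$.
Let $\sigma_i=q_{ij}+q_{ik}+q_{im}$. The first equation in \eqref{eq:vieta3} reads $-r_{im}=2q_{im}-\sigma_i$, that is, $r_{im}=q_{im}+\sigma_i$.
Summing over $m\neq i$ gives $\sigma_i=0$, so $q_{im}=r_{im}$.
The second equation then gives $l_i=r_{ij}r_{ik}-r_{km}r_{jm}=0$. Therefore $P=E_*$.

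\Case{2b} $c_1=c_2=c_3=1$ and $c_4=0$.
By Lemma~\ref{lem:three}(2), $Z_4\subseteq\{-q_{12},-q_{13},-q_{23}\}$, so these three values are distinct.
Then $D_2^1$ and $D_3^1$ have degree exactly one, with leading coefficients $q_{12}-q_{23}$ and $q_{13}-q_{23}$, while $D_4^1$ has degree two.
This contradicts (R1).

\Case{2c} $c_1=c_2=0$ and $c_3=c_4=1$. The cubic part of $P$ is $x_1x_2(x_3+x_4)$.
Shift $x_1,x_2,x_3$ so that $q_{12}=q_{13}=q_{23}=0$.
The restriction $P|_{x_1=t}$ has $p_{234}=0$, $p_{23}=t$, $p_{24}=t+q_{24}$ and $p_{34}=q_{34}$.
Since $|Z_1|\geq3$, Lemma~\ref{lem:three}(2) gives $q_{34}=0$. Lemma~\ref{lem:three}(3) then gives
\begin{equation}\label{eq:2c}
t\,(t+q_{24})\bigl(t(l_4+q_{14}t)-(t+q_{24})l_3\bigr)=0\qquad\text{for all }t\in Z_1.
\end{equation}
By (R2), two of $D_1^4=l_1+q_{14}t$, $D_2^4=l_2+q_{24}t$ and $D_3^4=l_3$ are identically zero.
If these are the first two, then \eqref{eq:2c} gives $l_3=l_4$, and $P=(x_1x_2+l_3)(x_3+x_4)$ is a ROP.
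Otherwise, by the symmetry between $x_1$ and $x_2$, we may assume $l_1=q_{14}=l_3=0$.
Then \eqref{eq:2c} gives $l_4=0$, so $x_2$ divides $P$.
For a non-zero $t\in Z_2$ we find that $P=t^{-1}x_2\cdot P|_{x_2=t}$ is a ROP. Either way we have a contradiction.

\Case{2d} $c_1=c_2=c_3=0$ and $c_4=1$. Shift $x_1,x_2,x_3$ so that $q_{12}=q_{13}=q_{23}=0$.
Then $D_i^4=l_i+q_{i4}t$, and by (R2) we may assume that this is identically zero for $i=1,2$. So
\[
P=x_3(x_1x_2+q_{34}x_4+l_3)+l_4x_4.
\]
For a non-zero $t\in Z_1$, Lemma~\ref{lem:three}(3) gives $t^2q_{34}l_4=0$.
Hence one of the two occurrences of $x_4$ disappears, and $P$ is a ROP, a contradiction.

\Case{2e} $\deg P\leq2$. By Theorem~\ref{thm:rainbow} we may assume that $\{1,2,3\}$ is rainbow.
As $Z_4$ is non-empty, Lemma~\ref{lem:three}(2) lets us assume $q_{23}=0$. By Lemma~\ref{lem:three}(3),
\[
q_{12}q_{13}\bigl(q_{12}(l_3+q_{34}t)-q_{13}(l_2+q_{24}t)\bigr)
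\]
vanishes on $Z_4$. Having degree at most one in $t$, it vanishes identically.
The same lemma over $\F(x_4)$ shows that $P$ is a ROP in $x_1,x_2,x_3$ over that field. So $W_{123}(P)\equiv0$, a contradiction.
\end{proof}

Because Lemma~\ref{lem:four} holds over every field, we can apply it over a field of rational functions. This gives the general case.

\begin{theorem}[Main]\label{thm:main}
Let $\F$ be any field, let $n\geq4$, and let $P\in\Fn$ be multilinear and read-many.
Then either $|Z_i(P)|\leq2$ for some $i\in[n]$, or $n=4$ and $P$ is exceptional.
\end{theorem}

\begin{proof}
Suppose that $|Z_i(P)|\geq3$ for all $i$. Given Lemma~\ref{lem:four}, it remains to rule out $n\geq5$.
Say $\{1,2,3\}$ is rainbow, and view $P$ as a polynomial in $x_1,\ldots,x_4$ over $\K=\F(x_5,\ldots,x_n)$.
It is read-many over $\K$, since $W_{123}(P)\not\equiv0$.
Values that collapse one of $x_1,\ldots,x_4$ over $\F$ still do so over $\K$. By Lemma~\ref{lem:four}, after renaming these four variables,
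\[
P=\lambda\cdot E(\alpha_1x_1+\beta_1,\ldots,\alpha_4x_4+\beta_4)+\mu,
\]
where $E$ is $E_\omega$ or $E_*$, the parameters lie in $\K$, and $\lambda,\alpha_i\neq0$.

The coefficients and the collapsing values of $E$ are elements of $\K$ that are algebraic over $\F$, so they lie in $\F$.
The map $t\mapsto\alpha_it+\beta_i$ sends $Z_i(P)\subseteq\F$ into $Z_i(E)\subseteq\F$.
An affine map is determined by two of its values, so $\alpha_i,\beta_i\in\F$.
Thus $P=\lambda E'+\mu$, where $E'$ is exceptional over $\F$.
Comparing coefficients shows that $\lambda$ and $\mu$ are multilinear polynomials in $x_5,\ldots,x_n$.

There is at most one $a\in\F$ with $\lambda|_{x_5=a}\equiv0$.
For every other $a$, the polynomial $P|_{x_5=a}$ is exceptional over $\F(x_6,\ldots,x_n)$, and so it is read-many by Lemma~\ref{lem:exc}.
Hence $|Z_5(P)|\leq1$, a contradiction.
\end{proof}

Call $\ab$ a \emph{witness} for $P$ if $P$ is not $\ab$-three-locally read-once.
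For a finite set $S\subseteq\F$, let $\wit_S(P)$ be the fraction of the points of $S^n$ that are witnesses.
Fixing one variable at a time turns Theorem~\ref{thm:main} into a count of witnesses.

\begin{proposition}\label{prop:wit}
Let $n\geq3$, let $S\subseteq\F$ have finite size $s\geq4$, and let $P\in\Fn$ be multilinear and read-many. Then:
\begin{enumerate}
\item $\wit_S(P)\geq(1-2/s)^{n-3}$.
\item If $s\geq12(n-3)$, then $\wit_S(P)\geq(1-1/s)^{n-3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=3$ every point is a witness.
If $P$ is exceptional, then $\ab$ is a witness unless $a_m\in Z_m(P)$ for all four $m$.
So $\wit_S(P)\geq1-(3/s)^4$, which is at least $1-2/s$ for $s\geq4$ and at least $1-1/s$ for $s\geq5$.

Otherwise, Theorem~\ref{thm:main} gives an index $i$ with $|Z_i(P)|\leq2$.
For $b\in S\setminus Z_i(P)$ the polynomial $P|_{x_i=b}$ is read-many, and each of its witnesses, extended by $a_i=b$, is a witness for $P$.
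The induction hypothesis now gives Part 1. It also gives Part 2 when $|Z_i(P)\cap S|\leq1$.

It remains to prove Part 2 when $|Z_i(P)\cap S|=2$. By Lemma~\ref{lem:outside} there is a rainbow triple $\{i,j,k\}$.
View $W_{ijk}(P)$ as a non-zero polynomial over $\F(x_i,x_j,x_k)$ in the other $n-3$ variables. Its degree is at most $6(n-3)\leq s/2$.
By Lemma~\ref{lem:sz}, fixing those variables to random elements of $S$ keeps the triple rainbow with probability at least $1/2$.
This event is independent of $a_i$, and it makes $\ab$ a witness.
Using it when $a_i\in Z_i(P)$, and the induction hypothesis otherwise, we get
\[
\wit_S(P)\geq\Bigl(1-\frac2s\Bigr)\Bigl(1-\frac1s\Bigr)^{n-4}+\frac2s\cdot\frac12\geq\Bigl(1-\frac1s\Bigr)^{n-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:1}]
Restrictions of ROPs are ROPs, which gives the ``only if'' directions. Let $P$ be read-many, so $n\geq3$.
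If $S\subseteq\F$ has four elements, then $S^n$ contains a witness by Proposition~\ref{prop:wit}. This proves Part 1.

Now let $\F=\F_3$. The claims about $E_*$ are in Lemma~\ref{lem:exc}.
By Theorem~\ref{thm:main}, we can keep fixing variables of $P$ to elements of $\F_3$, leaving the polynomial read-many,
until we reach either three variables or an exceptional polynomial.
Since $\F_3$ has no primitive cube root of unity, the latter is equivalent to $E_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:2}]
Statement $(\star)$ says that $\wit_\F(P)>1-\varepsilon$ for every read-many multilinear $P$.
Part 1 follows from Proposition~\ref{prop:wit}(1) and the inequality $(1-2/q)^{n-3}\geq1-2(n-3)/q$.
Part 2 follows from the example in Lemma~\ref{lem:tight}(1) below.
For Part 3, suppose that $(1-1/q)^{n-3}>1-\varepsilon\geq12/13$.
Since $(1-1/q)^{n-3}\leq(1+(n-3)/q)^{-1}$, we get $q>12(n-3)$, and Proposition~\ref{prop:wit}(2) gives $(\star)$. The converse is Part 2.
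\end{proof}

\section{Applications}\label{sec:apps}

Both algorithms follow \cite{Vol16} in checking the trivariate restrictions at a random point.
Each such check takes a constant number of field operations once the restriction $T$ is known and multilinear:
by Theorem~\ref{thm:rainbow} it suffices to expand $W_{123}(T)$.

\subsection{Property Testing for Read-Once Polynomials}

We use two known tools. The first is the multilinearity test of Feige et al.
An \emph{aligned triple} consists of three distinct points of $\F^n$ on a line parallel to a coordinate axis.
It is \emph{$f$-linear} if the values of $f$ at these points fit a polynomial of degree at most one along the line.

\begin{lemma}[\cite{FGLSS91}, as stated in \cite{Vol16}]\label{lem:ml}
Let $\eta>0$ and $|\F|>12n/\eta+2$. If $f:\F^n\to\F$ is $\eta$-far from every multilinear polynomial,
then a random aligned triple fails to be $f$-linear with probability at least $\eta/(30n)$.
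\end{lemma}

The second is self-correction along random lines \cite{GS92}.
Suppose that $f$ disagrees with a multilinear $P$ on at most a $1/10$ fraction of the points.
To find $P(\bb)$, choose $\bar v\in\F^n$ uniformly and query $f(\bb+t\bar v)$ at $10n$ distinct non-zero values $t$.
Use Reed--Solomon decoding to find a polynomial of degree at most $n$ in $t$ that disagrees with at most $4n$ of the answers.
There is at most one, since $2\cdot4n<10n-n$. Return its value at $t=0$, or an arbitrary value if there is none.

Each query point is uniform, so the expected number of wrong answers is at most $n$.
By Markov's inequality the result is $P(\bb)$ with probability at least $3/4$.
We call the most frequent result of $O(\log(n/\delta))$ independent runs the \emph{corrected value} at $\bb$.
If $f=P$, it is always right.

\begin{proof}[Proof of Theorem~\ref{THM:3}]
The tester accepts iff all of the following checks pass.
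\begin{enumerate}
\item Choose $600n$ random aligned triples, and check that each is $f$-linear.
\item Choose $\lceil3/\delta\rceil$ random points, and check that $f$ equals the corrected value at each.
\item Choose a random $\ab\in\F^n$. For each set $I$ of three indices, take the corrected values at the eight points
that agree with $\ab$ outside $I$ and have entries in $\{0,1\}$ on $I$. Check that their multilinear interpolant is a ROP.
\end{enumerate}
The tester is non-adaptive, has the stated cost, and always accepts a ROP. Let $f$ be $\delta$-far from every ROP.

\Case{1} $f$ is $1/10$-far from every multilinear polynomial.
Since $123n>120n+2$, Lemma~\ref{lem:ml} shows that Step 1 passes with probability at most $(1-\frac1{300n})^{600n}<1/4$.

\Case{2} $f$ is within distance $1/10$ of a multilinear $P$.
The tester uses $O(n^3+1/\delta)$ corrected values. With a suitable constant in the number of runs,
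all of them agree with $P$ except with probability $1/8$.
Consider the tester with the true values of $P$ in their place.
If $P$ is a ROP, then $f$ is $\delta$-far from $P$, and Step 2 passes with probability at most $e^{-3}<1/8$.
If $P$ is read-many, then Step 3 passes with probability at most $2n/|\F|<1/8$, by Proposition~\ref{prop:wit}.
So the actual tester accepts with probability at most $1/4$.
\end{proof}

\subsection{Read-Once Testing}

Here the algorithm is that of \cite{Vol16}, and the gain comes from the analysis.

\begin{proof}[Proof of Theorem~\ref{THM:4}]
Fix $S\subseteq\F$ of size $s=\max\{8n,4d\}$, and choose $\ab\in S^n$ uniformly.
Interpolate each trivariate restriction of $P$ at $\ab$ from $(d+1)^3$ queries, and accept iff all of them are multilinear and read-once.
A ROP is always accepted.
A multilinear read-many $P$ is accepted with probability at most $2n/s\leq1/4$, by Proposition~\ref{prop:wit}.
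Finally, suppose that $P$ has degree $e\geq2$ in some $x_i$.
By Lemma~\ref{lem:sz}, the coefficient of $x_i^e$ is non-zero at $\ab$ with probability at least $1-d/s\geq3/4$.
In that event, the restriction to any triple containing $i$ is not multilinear.
\end{proof}

\section{Lower Bounds \& Discussion}\label{sec:lower}

We first show that the bounds above cannot be improved, and then that local characterizations stop at read-once formulae.

\subsection{Lower Bounds on the Field Size}

Over $\F_3$, the polynomial $E_*+x_5+\cdots+x_n$ is read-many.
Every trivariate restriction fixes one of $x_1,\ldots,x_4$, and is therefore a ROP by Lemma~\ref{lem:exc}.
Over $\F_2$ the counterexample is Volkovich's polynomial
\[
Q^{(n)}\eqdef\prod_{i=1}^n(x_i-1)+\prod_{i=1}^nx_i,
\]
which becomes a ROP as soon as any variable is set to $0$ or $1$.
It is read-many over every field when $n\geq3$.
Indeed, over $\F(x_4,\ldots,x_n)$ it has the form $u(x_1-1)(x_2-1)(x_3-1)+vx_1x_2x_3$ with $u,v\neq0$,
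so $D_1=D_2=D_3=uv\neq0$ and Lemma~\ref{lem:three} applies.
Thus the condition $|\F|\geq4$ in Theorem~\ref{THM:1} is necessary for every $n\geq4$.

The next lemma shows that Proposition~\ref{prop:wit}(2) is exact,
and that for fixed $s$ the base $1-2/s$ in Proposition~\ref{prop:wit}(1) cannot be increased.

\begin{lemma}\label{lem:tight}
Let $n\geq3$, and let $S\subseteq\F$ be a set of finite size $s$ that contains $0$ and $1$.
\begin{enumerate}
\item The read-many polynomial $P=(x_1x_2+x_1x_3+x_2x_3)\,x_4\cdots x_n$ has $\wit_S(P)=(1-1/s)^{n-3}$.
\item $\wit_S(Q^{(n)})\leq\binom n3(1-2/s)^{n-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fixing any of $x_1,x_2,x_3$ turns $P$ into a ROP.
The restriction to $\{1,2,3\}$ is $a_4\cdots a_n(x_1x_2+x_1x_3+x_2x_3)$, which by Lemma~\ref{lem:three}(2) is read-many iff $a_4\cdots a_n\neq0$.
This gives Part 1. For Part 2, a witness for $Q^{(n)}$ must have $n-3$ coordinates outside $\{0,1\}$.
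\end{proof}

\subsection{Impossibility Results for Read-$k$ Formulae}

A formula is \emph{read-$k$} if each variable labels at most $k$ leaves, and \emph{multilinear} if every gate computes a multilinear polynomial.
The conjecture in \cite{Vol16} is that for every $k$ there is an $\ell$ such that a polynomial has a multilinear read-$k$ formula
whenever its $\ell$-variate restrictions at a typical assignment do.
A sum of two read-once formulae is a multilinear read-$2$ formula, so the following theorem refutes the conjecture for all $k\geq2$.
It also rules out such a characterization for sums of two ROPs.
The proof combines graphs of large girth with a standard count of parameters.

\begin{theorem}\label{thm:readk}
For every field $\F$ and all $k,\ell\geq1$, there is a multilinear quadratic polynomial over $\F$ that has no read-$k$ formula,
although each of its $\ell$-variate restrictions is a sum of two ROPs.
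\end{theorem}

\begin{proof}
By a theorem of Erd\H{o}s \cite{Erd59}, there is $\eta>0$ such that for all large $n$
some graph $G$ on $[n]$ has $m\geq n^{1+\eta}$ edges and no cycle of length at most $\ell$.
Take $n$ so large that $m>4kn+kn\log_2(8n)$.
For $\bar c\in\F^m$ let $P^{\bar c}=\sum c_{uv}x_ux_v$, where the sum is over the edges of $G$.

Any $\ell$ vertices induce a forest in $G$. Choose a root in each of its trees.
Up to a constant, a restriction of $P^{\bar c}$ to these vertices has the form
\[
\sum_vx_v\Bigl(b_v+\sum_{u\text{ a child of }v}c_{uv}x_u\Bigr),\qquad b_v\in\F.
\]
The terms with $v$ at even depth are ROPs on disjoint sets of variables, and so are the terms with $v$ at odd depth.
Hence the restriction is a sum of two ROPs.

It remains to choose $\bar c$ so that $P^{\bar c}$ has no read-$k$ formula.
By absorbing constants, a read-$k$ formula can be written as a binary tree with at most $kn$ leaves, all labelled by variables,
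in which each node is followed by a map $z\mapsto\alpha z+\beta$.
There are at most $(8n)^{kn}$ choices for the tree together with its gates and variables, and each choice has at most $4kn$ field parameters.

If $\F$ is finite, this gives at most $(8n)^{kn}|\F|^{4kn}<|\F|^m$ polynomials, so some $P^{\bar c}$ is missed.
Suppose that $\F$ is infinite. For each labelled tree, the coefficients of the $m$ edge monomials are polynomials in fewer than $m$ parameters,
and so they satisfy a non-zero polynomial relation over $\F$.
The product of these finitely many relations is non-zero at some $\bar c\in\F^m$, and this $\bar c$ is as required.
\end{proof}

\subsection{Open Questions}

We have found the least possible fraction of witnesses when $|\F|\geq12(n-3)$, and its exponential rate when $|\F|\geq4$ is fixed and $n$ grows.
The two ranges are governed by different polynomials.
What is the exact minimum in between? An answer would extend Theorem~\ref{THM:2}(3) to all $\varepsilon$.

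The only remaining reasons for the linear field size in Theorem~\ref{THM:3} are the multilinearity test, the self-correction,
and the need for a constant fraction of witnesses. Lemma~\ref{lem:tight} shows that the last of these cannot be avoided by our method.
What is the query complexity of testing ROPs over a field of constant size?

Finally, Theorem~\ref{thm:readk} shows that the locality needed for read-$k$ formulae must grow with $n$. How fast does it grow?

\end{document}
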